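\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}

\title{A short disproof of Kahn's conjecture on random matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kahn conjectured that a uniformly random matching of a $d$-regular linear $k$-uniform hypergraph misses each vertex with probability $(1+o_d(1))d^{-1/k}$. Lee disproved this for every $k\ge3$ by finding such hypergraphs in which one vertex is missed with probability $1-(1+o_d(1))d^{-(k-2)}$ and another with probability $(1+o_d(1))/(d+1)$.

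We give a short, self-contained proof of Lee's theorem with explicit error terms. The analysis of a dynamical system in the original proof is replaced by a one-line inequality between an infimum and a supremum. We also show in a few lines that the two probabilities are extremal.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $k$-graph is a finite $k$-uniform hypergraph. It is \emph{linear} if any two edges share at most one vertex, and a \emph{matching} in it is a possibly empty set of pairwise disjoint edges. Regular linear $k$-graphs of large degree contain matchings that cover almost all vertices~\cite{PS}, and one may ask how a typical matching behaves. Write $\calP_H(\overline v)$ for the probability that a uniformly random matching of $H$ leaves the vertex $v$ uncovered. Kahn predicted that the degree determines this probability asymptotically.

\begin{conjecture}[Kahn~\cite{Kahn95,Kahn97}]\label{conj:kahn}
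For fixed $k\ge2$, every vertex $v$ of every $d$-regular linear $k$-graph $H$ satisfies $\calP_H(\overline v)=(1+o_d(1))d^{-1/k}$.
\end{conjecture}

Kahn and Kim~\cite{KK} proved the case $k=2$. Lee showed that every other case is false.

\begin{theorem}[Lee~{\cite[Theorem~1.4]{Lee}}]\label{thm:lee}
For every integer $k\ge3$ and all $d_0,\ve>0$, there are $d>d_0$ and a $d$-regular linear $k$-graph $H$ with vertices $v_1,v_2$ such that
\[
\calP_H(\overline{v_1})>1-\frac{1+\ve}{d^{k-2}}
\qquad\text{and}\qquad
\calP_H(\overline{v_2})<\frac{1+\ve}{d+1}.
\]
\end{theorem}

Subsequent work of Gupta~\cite{Gupta} and Lee~\cite{Lee26} concerns the average of $\calP_H(\overline v)$ over all vertices. To our knowledge, the original proof of Theorem~\ref{thm:lee} is the only one so far. We give a simpler proof, which yields the following explicit form. Call an integer $d\ge2$ \emph{admissible} if $d$ is coprime to $k$ and $d-1\ne m^k-m^{k-1}$ for every positive integer $m$.

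\begin{theorem}\label{thm:main}
Let $k\ge3$ and $C=k2^{k-1}$. For every admissible $d>C$, there is a $d$-regular linear $k$-graph $H$ with vertices $v_1,v_2$ such that
\[
\calP_H(\overline{v_1})>1-\frac{d}{(d-C)^{k-1}}
\qquad\text{and}\qquad
\calP_H(\overline{v_2})<\frac1{d-C}.
\]
\end{theorem}

There are infinitely many admissible $d$. For example, $d=t^k+1$ is admissible for every positive multiple $t$ of $k$, because $(m-1)^k<m^k-m^{k-1}<m^k$ for $m\ge2$. Taking such a $d$ large enough in Theorem~\ref{thm:main} gives Theorem~\ref{thm:lee}.

Lee~\cite[Theorem~1.5]{Lee} also proved that the two bounds are asymptotically optimal, using a hypergraph version of Godsil's path-tree~\cite{Godsil}. That result follows from the next proposition, which needs only direct counting.

\begin{proposition}\label{prop:tight}
Every vertex $v$ of a $d$-regular $k$-graph $H$ with $d\ge1$ satisfies
\[
\frac1{d+1}\le\calP_H(\overline v)\le1-\frac1{d^{k-2}+1}.
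\]
\end{proposition}

We take three ideas from~\cite{Lee}: the notion of a $d$-extendable hypergraph, the operation of joining copies of it at a new vertex, and the use of rationality to avoid the fixed point of the resulting recursion $g(x)=1/(1+(d-1)x^{k-1})$. The main work in~\cite{Lee} is to determine all fixed points of $g\circ g$ by derivative estimates, to find their asymptotics, and to prove that the iterates converge. We need none of these steps. Instead, we show directly that if $g$ maps a subset of $[0,1]$ into itself, and this subset has infimum $a$ and supremum $b>a$, then $a+b\ge1$. The sharp bounds follow at once. We also replace the two inductions that produce the initial hypergraph in~\cite{Lee} by deleting a point from a grid.

Comparing the upper and lower extremes of a decreasing recursion is a familiar device for the hard-core model on trees; see Kelly~\cite{Kelly}. The corresponding phase transition for matchings on infinite hypertrees was studied by Song, Yin and Zhao~\cite{SYZ}. No result from these papers is used below.

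\paragraph{Organization.}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:tight} is proved in Section~\ref{sec:tight}, and Section~\ref{sec:remarks} comments on the hypotheses.

\section{Random matchings and extreme values}\label{sec:main}

Fix $k\ge3$. Let $Z(H)$ be the number of matchings of $H$; it is multiplicative over disjoint unions. For a vertex or a set of vertices $S$, let $H-S$ be obtained by deleting $S$ and every edge meeting $S$. In particular, for an edge $e$, all $k$ vertices of $e$ are deleted in $H-e$. Sorting matchings by the edge that covers $v$, if there is one, gives
\begin{equation}\label{eq:basic}
\calP_H(\overline v)=\frac{Z(H-v)}{Z(H)}
\qquad\text{and}\qquad
Z(H)=Z(H-v)+\sum_{e\ni v}Z(H-e).
\end{equation}

\subsection{Extendable hypergraphs}

\begin{definition}[\cite{Lee}]
A linear $k$-graph $F$ is \emph{$d$-extendable} if one vertex $h$, its \emph{head}, has degree $d-1$ and every other vertex has degree $d$. We put $p(F)=\calP_F(\overline h)$.
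\end{definition}

\begin{lemma}\label{lem:exist}
If $d\ge2$ is coprime to $k$, then a $d$-extendable linear $k$-graph exists.
\end{lemma}

\begin{proof}
The axis-parallel lines of the grid $\{0,\dots,k-1\}^d$ form a $d$-regular linear $k$-graph. Delete the origin. The vertices that lose an edge are the $(k-1)d$ points with exactly one nonzero coordinate. They now have degree $d-1$, and no two of them lie in a common remaining edge.

Choose $s\ge1$ with $s(k-1)d\equiv1\pmod k$, and take $s$ disjoint copies of this punctured grid. Partition all but one of the vertices of degree $d-1$ into $k$-sets, and add these sets as edges. The new edges are pairwise disjoint and meet each old edge in at most one vertex, so the result is linear and $d$-extendable.
\end{proof}

Given a $d$-extendable $F$ and an integer $r\ge1$, form $S_r(F)$ as follows. Take $r$ groups of $k-1$ copies of $F$, all disjoint, and a new vertex $v$. For each group, add the edge consisting of $v$ and the $k-1$ heads in that group. The result is linear, $v$ has degree $r$, and all other vertices have degree $d$. Thus $S_{d-1}(F)$ is $d$-extendable with head $v$, while $S_d(F)$ is $d$-regular.

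\begin{lemma}\label{lem:star}
Let $H=S_r(F)$, let $v$ be its new vertex, and let $u$ be the head of a copy of $F$. Then
\[
\calP_H(\overline v)=\frac1{1+r\,p(F)^{k-1}}
\qquad\text{and}\qquad
\calP_H(\overline u)\le p(F).
\]
\end{lemma}

\begin{proof}
The $k$-graph $H-v$ is a disjoint union of copies of $F$. For each of the $r$ edges $e\ni v$, we obtain $H-e$ from it by deleting the heads of $k-1$ copies. Hence $Z(H-e)=p(F)^{k-1}Z(H-v)$, and \eqref{eq:basic} gives the equality.

Let $F'$ be the copy containing $u$, and put $R=H-V(F')$. Then $H-u$ is the disjoint union of $F'-u$ and $R$, while $H$ contains the disjoint union of $F'$ and $R$. Therefore $Z(H-u)/Z(H)\le Z(F'-u)/Z(F')=p(F)$.
\end{proof}

\subsection{The infimum and the supremum}

\begin{lemma}\label{lem:key}
For every admissible $d>C=k2^{k-1}$, some $d$-extendable $F$ satisfies $p(F)<1/(d-C)$.
\end{lemma}

\begin{proof}
Let $X\subseteq(0,1]$ be the set of values $p(F)$ over all $d$-extendable $F$. It is nonempty by Lemma~\ref{lem:exist}. Put $a=\inf X$, $b=\sup X$ and $D=d-1$. By Lemma~\ref{lem:star} with $r=D$, every $x\in X$ satisfies $a\le 1/(1+Dx^{k-1})\le b$. Letting $x\to b$ in the first inequality and $x\to a$ in the second, we get
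\begin{align}
Dab^{k-1}&\le1-a,\label{eq:a}\\
1-b&\le Da^{k-1}b.\label{eq:b}
\end{align}

If $a=b$, then $X=\{a\}$, so $a$ is a positive rational number, and \eqref{eq:a} and \eqref{eq:b} give $Da^k=1-a$. Then $m=1/a$ is a rational root of the monic polynomial $m^k-m^{k-1}-D$, hence a positive integer. This contradicts admissibility, so $a<b$.

Now use \eqref{eq:b}, then $a\le b$ and $k\ge3$, and then \eqref{eq:a}:
\begin{equation}\label{eq:chain}
b(1-b)\le Da^{k-1}b^2\le Da^2b^{k-1}\le a(1-a).
\end{equation}
This says that $(b-a)(a+b-1)\ge0$, and therefore $b\ge1-a$.

In particular $b>1/2$, so \eqref{eq:a} gives $Da\le2^{k-1}$. Also $b^{k-1}\ge(1-a)^{k-1}\ge1-(k-1)a$ by Bernoulli's inequality. Using \eqref{eq:a} once more,
\[
1\ge a\bigl(1+Db^{k-1}\bigr)\ge a\bigl(d-(k-1)Da\bigr)\ge a\bigl(d-(k-1)2^{k-1}\bigr).
\]
Hence $\inf X=a<1/(d-C)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

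\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from Lemma~\ref{lem:key}, and let $H=S_d(F)$, a $d$-regular linear $k$-graph. Let $v_1$ be the new vertex and $v_2$ the head of any copy of $F$. By Lemma~\ref{lem:star},
\[
\calP_H(\overline{v_1})\ge1-d\,p(F)^{k-1}>1-\frac d{(d-C)^{k-1}}
\qquad\text{and}\qquad
\calP_H(\overline{v_2})\le p(F)<\frac1{d-C}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

The argument for the lower bound also appears in~\cite{Gupta}. The upper bound is the two-level estimate of~\cite{Lee}, carried out in $H$ itself rather than in a tree.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
For any $k$-graph $G$ and any edge $e\ni u$, we have $Z(G-e)\le Z(G-u)$. So \eqref{eq:basic} gives
\begin{equation}\label{eq:delete}
Z(G)\le(1+\deg_G u)\,Z(G-u).
\end{equation}
Taking $G=H$ and $u=v$ proves the lower bound.

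Let $e$ be an edge of $H$ containing $v$. Its other $k-1$ vertices have degree at most $d-1$ in $H-v$. Deleting them one at a time and applying \eqref{eq:delete} at each step shows that $Z(H-e)\ge d^{1-k}Z(H-v)$. Summing over the $d$ edges at $v$ in \eqref{eq:basic}, we obtain $Z(H)\ge(1+d^{2-k})Z(H-v)$, which is the upper bound.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In Lemma~\ref{lem:key}, the hypothesis $k\ge3$ enters only through the middle inequality of \eqref{eq:chain}. For $k=2$ that inequality is reversed, in keeping with the theorem of Kahn and Kim.

The proof of Lemma~\ref{lem:key} works for any nonempty family of $d$-extendable $k$-graphs that is closed under $S_{d-1}$. Hence $F$ can be found by applying $S_{d-1}$ repeatedly to the hypergraph of Lemma~\ref{lem:exist}. The argument does not bound the number of repetitions.

Both conditions in the definition of admissibility come from the method. A $d$-extendable $k$-graph on $n$ vertices has $(dn-1)/k$ edges, so $d$ must be coprime to $k$. The second condition excludes exactly those $d$ for which the fixed point of $g$ in $(0,1)$ is rational; for instance, it equals $1/3$ when $k=3$ and $d=19$. The irrationality claim in~\cite[Section~2.3]{Lee} needs the same exclusion, which does not affect the theorem proved there.

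\begin{thebibliography}{99}

\bibitem{Godsil}
C.~D. Godsil, Matchings and walks in graphs, \emph{J. Graph Theory} \textbf{5} (1981), 285--297.

\bibitem{Gupta}
A.~Gupta, A rate for the average vacancy of uniformly random matchings in linear hypergraphs, arXiv:2609.26133 (2026).

\bibitem{Kahn95}
J.~Kahn, Asymptotics of hypergraph matching, covering and coloring problems, in \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995.

\bibitem{Kahn97}
J.~Kahn, On some hypergraph problems of Paul Erd\H{o}s and the asymptotics of matchings, covers and colorings, in \emph{The Mathematics of Paul Erd\H{o}s I}, Springer, 1997.

\bibitem{KK}
J.~Kahn and J.~H. Kim, Random matchings in regular graphs, \emph{Combinatorica} \textbf{18} (1998), 201--226.

\bibitem{Kelly}
F.~P. Kelly, Stochastic models of computer communication systems, \emph{J. Roy. Statist. Soc. Ser. B} \textbf{47} (1985), 379--395.

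\bibitem{Lee}
H.~Lee, Random matchings in linear hypergraphs, arXiv:2406.06421 (2024).

\bibitem{Lee26}
H.~Lee, Matching statistics in regular hypergraphs and applications, arXiv:2611.17197 (2026).

\bibitem{PS}
N.~Pippenger and J.~Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} \textbf{51} (1989), 24--42.

\bibitem{SYZ}
R.~Song, Y.~Yin and J.~Zhao, Counting hypergraph matchings up to uniqueness threshold, arXiv:1503.05812 (2015).

\end{thebibliography}

\end{document}
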